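# Inherently nonfinitely based finite involution semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finite involution semigroup is inherently nonfinitely based if and only if every Zimin word is an involutory isoterm for it. We also give a structural criterion that can be checked in polynomial time. A characterization was previously known for regular involution semigroups and for those whose variety contains the three-element twisted semilattice. We show that inherently nonfinitely based examples exist outside both classes, and that the least order of such an example is 21.

## 1. Introduction

An *involution semigroup* is a semigroup with a unary operation satisfying $(x^*)^*\approx x$ and $(xy)^*\approx y^*x^*$. Its underlying semigroup is its *reduct*. A finite algebra is *inherently nonfinitely based* (INFB) if it lies in no finitely based locally finite variety.

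The *Zimin words* are $Z_1=x_1$ and $Z_{n+1}=Z_nx_{n+1}Z_n$. Words may contain starred letters, and a word without them is *plain*. A word $w$ is an *involutory isoterm* for $S$ if $S$ satisfies no identity $w\approx w'$ with $w'\ne w$.

Let $S\ell_3=\{e,e^*,0\}$ be the involution semilattice with $ee^*=0$. Call $S$ *twisted* if the variety it generates contains $S\ell_3$, and *untwisted* otherwise.

### Previous results

We use the following published facts. In (F2)–(F4), $S$ is a finite involution semigroup.

- **(F1)** A finite semigroup is INFB if and only if it satisfies no nontrivial plain identity $Z_n\approx W$ (Sapir [11, Proposition 7]).
- **(F2)** If all Zimin words are involutory isoterms for $S$, then $S$ is INFB (Auinger, Dolinka and Volkov [2, Theorem 2.3]).
- **(F3)** If $S$ is twisted, then $S$ is INFB if and only if its reduct is (Auinger, Dolinka, Pervukhina and Volkov [1, Lemma 2.1 and Theorem 3.1]).
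- **(F4)** $S$ is untwisted if and only if $ee^*\mathrel{\mathcal R}e$ for every idempotent $e$ [1, Section 4].

Sapir [12] also gave an effective structural description of INFB finite semigroups, in terms of the hypercentres of their subgroups.

For involution semigroups, the converse of (F2) and the decidability of the INFB property were left open. Finite inverse semigroups are never INFB [13]. More generally, a finite involution semigroup satisfying an identity $x\approx x\,\iota(x)\,x$ is not INFB [2, Proposition 2.9]. Further partial results are due to Dolinka [3].

The best previous characterization is that of [1], which covers the twisted case and the regular case: a *regular* finite involution semigroup is INFB if and only if it is twisted and has an INFB reduct. The authors of [1] record that they knew no untwisted INFB example. See [8] for a recent account of the twisted case.

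### New results

**Theorem A.** *A finite involution semigroup is INFB if and only if all Zimin words are involutory isoterms for it.*

For a finite semigroup $S$, fix an integer $\omega\ge1$ such that $s^\omega$ is idempotent for all $s\in S$. For an idempotent $e$, let $H_e$ be the maximal subgroup at $e$. Let $\Gamma_e$ be its *hypercentre*, the final term of its upper central series. Write $a\preceq b$ if
$$euave\in\Gamma_e\ \Longrightarrow\ eubve\in\Gamma_e$$
for all idempotents $e\in S$ and all $u,v\in S^1$. A *projection* is an idempotent $f$ with $f^*=f$.

**Theorem B.** *Let $S$ be a finite involution semigroup.*

1. *If $S$ is untwisted, then $S$ is INFB if and only if $a\not\preceq(aa^*)^\omega a$ for some projection $f$ and some $a\in fSf$.*
2. *If $S$ is twisted, then $S$ is INFB if and only if $a\not\preceq a^{\omega+1}$ for some idempotent $f$ and some $a\in fSf$.*

*Consequently, the INFB property is decidable in polynomial time from the operation tables of $S$.*

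Part 1 is new. Part 2 is a form of Sapir's criterion combined with (F3), and we include a short proof.

**Theorem C.** *Untwisted INFB finite involution semigroups exist, and the least order of one is $21$.*

Thus the criterion of [1] for regular involution semigroups does not extend to all finite ones.

### Method

Our argument resembles the strategy by which Gao, Lee, Luo and Zhang [5] proved that involution semigroups of order four are finitely based. They separate words according to whether they contain a *mixed pair* $x,x^*$. Identities without mixed pairs are passed to the reduct with the help of $S\ell_3$. Mixed words are brought into a standard form, using laws by which a mixed pair absorbs or moves neighbouring letters.

A similar division arises for identities $Z_n\approx W$. In the twisted case no mixed pair can occur. In the untwisted case we show that any nontrivial such identity can be traded for one of the standard form
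$$Z_m\approx U\,(x_1x_1^*)^\omega\,V.$$
We then prove an absorption property: along a uniformly recurrent word, extending a long factor $w$ does not lower the $\mathcal J$-class of $(ww^*)^\omega$. Together these give local finiteness.

The use of hypercentres comes from Sapir [12]. The use of uniformly recurrent words, and of Green's relations between values of Zimin words, comes from Sapir [11] and Margolis and Sapir [9].

## 2. Preliminaries

Throughout, $S$ is finite and $N=|S|$. Put
$$\pi(x)=(xx^*)^\omega,\qquad \hat x=\pi(x)\,x=x\,\pi(x^*).$$
Every value of $\pi$ in $S$ is a projection.

We use the following standard facts about Green's relations in periodic semigroups.

- $\mathcal J=\mathcal D$, so regularity is a property of $\mathcal J$-classes.
- (Stability.) If $s\le_{\mathcal R}t$ and $s\mathrel{\mathcal J}t$, then $s\mathrel{\mathcal R}t$, and dually. In particular, $H_e=eSe\cap J_e$ for each idempotent $e$.
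- (Miller–Clifford.) If $s,t$ lie in a $\mathcal J$-class $J$, then $st\in J$ if and only if $L_s\cap R_t$ contains an idempotent. In particular, if $r^2\in J$ for all $r\in J$, then $J$ is a subsemigroup.

**Lemma 1.** *In a periodic semigroup, suppose that $zyz\mathrel{\mathcal J}z$. Then $zyz\mathrel{\mathcal H}z$, the element $z$ is regular, and $zye\in H_e$ for each idempotent $e\mathrel{\mathcal R}z$.*

*Proof.* The first claim is stability. Write $z=zyzs$, where $s$ may be an adjoined identity. Then $z=(zy)^kzs^k$ for all $k$. If $(zy)^k$ is idempotent, this gives $z=(zy)^kz$, so $z$ is regular. Finally, $zye=e(zye)e$ and $zye\mathrel{\mathcal R}zyz\mathrel{\mathcal R}e$. ∎

Given an evaluation of the variables in $S$, let $z_j$ be the value of $Z_j$. Then $z_1\ge_{\mathcal J}z_2\ge_{\mathcal J}\cdots$, with fewer than $N$ strict descents. Lemma 1 therefore gives the following.

**Lemma 2.** *Among any $N$ consecutive indices there is a $j$ such that $z_j$ is regular and $z_j\mathrel{\mathcal H}z_{j+1}$.* ∎

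Part (a) of the next lemma is in [1, Section 4].

**Lemma 3.** *Let $S$ be untwisted.*

*(a) If $r$ is regular, then $rr^*\mathrel{\mathcal R}r$, $r^*\mathrel{\mathcal J}r$ and $\hat r=r$.*

*(b) If $s\in S^1$, $w\in S$ and $sw$ is regular, then $sww^*$, $s\pi(w)$ and $s\hat w$ are all $\mathcal R$-related to $sw$.*

*(c) If $a\le_{\mathcal R}b$, then $\pi(a)=\big(\pi(a)\pi(b)\pi(a)\big)^\omega$.*

*Proof.* Let $r$ be regular and choose an idempotent $e\mathrel{\mathcal L}r$. Then $r^*\mathrel{\mathcal R}e^*$, so (F4) gives
$$rr^*\mathrel{\mathcal R}re^*=ree^*\mathrel{\mathcal R}re=r.$$
Hence $r\le_{\mathcal J}r^*$, and applying the involution gives $r^*\le_{\mathcal J}r$.

If $r=sw$, then $rr^*=sww^*s^*$, so $sww^*\mathrel{\mathcal R}sw$. This element is again regular. By induction, all of $sw,\ sww^*,\ sww^*w,\dots$ are $\mathcal R$-related, which proves (b). Taking $s=1$ gives $\pi(r)\mathrel{\mathcal R}r$, so $\hat r=r$. This completes (a).

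For (c), put $p=\pi(a)$. Then $p=pp\le_{\mathcal R}pa\le_{\mathcal R}pb\le_{\mathcal R}p$, so $pb$ is regular. By (b), $p\pi(b)\mathrel{\mathcal R}p$. By (a),
$$p\pi(b)p=p\pi(b)\,(p\pi(b))^*\mathrel{\mathcal R}p.$$
Thus $p\pi(b)p\in H_p$, and its $\omega$-th power is $p$. ∎

Let $Z_n'$ be $Z_n$ with its last letter deleted.

**Lemma 4 (absorption).** *If $S$ is untwisted, it satisfies*
$$\pi(yZ'_{N+1})\approx\big(\pi(yZ'_{N+1})\,\pi(yZ_{N+1})\,\pi(yZ'_{N+1})\big)^\omega.\tag{1}$$

*Proof.* Fix an evaluation and choose $j\le N$ with $z_j\mathrel{\mathcal R}z_{j+1}$. The value of $Z'_{j+1}$ lies between these two elements in the $\mathcal R$-order, so it is $\mathcal R$-related to $z_{j+1}$. Now $Z_{j+1}$ is a suffix of $Z_{N+1}$, and $\mathcal R$ is a left congruence. Hence the values of $yZ'_{N+1}$ and $yZ_{N+1}$ are $\mathcal R$-related. Apply Lemma 3(c). ∎

**Lemma 5.** *The relation $\preceq$ is a preorder, compatible with multiplication and with the involution. For an idempotent $f$, the relation $\preceq$ computed in the monoid $M=fSf$ is the restriction of the relation computed in $S$.*

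*Proof.* The first sentence follows from the definition and the equality $\Gamma_e^*=\Gamma_{e^*}$.

For an idempotent $e\in M$ we have $eMe=eSe$. So for $a,b\in M$, if $a\preceq b$ in $S$, then $a\preceq b$ in $M$.

Conversely, let $a\preceq b$ in $M$, and let $g=euave\in\Gamma_e$, where $e\in S$ is idempotent and $u,v\in S^1$. Put $u'=g^{-1}euf$ and $v'=fve$, with the inverse taken in $H_e$. Then $u'av'=e$, and $e'=v'u'a$ is an idempotent of $M$.

The map $\theta(s)=v'su'a$ is an isomorphism $eSe\to e'Se'$, with inverse $s\mapsto u'asv'$. Hence $\theta(\Gamma_e)=\Gamma_{e'}$. We have $v'u'\in M$ and $e'(v'u')ae'=e'$, so
$$\theta(u'bv')=e'(v'u')be'\in\Gamma_{e'}.$$
Therefore $eubve=g\,u'bv'\in\Gamma_e$. ∎

## 3. From a Zimin identity to a one-variable inequality

In this section write
$$Z_n=x_1y_1x_1y_2\cdots y_{m-1}x_1,$$
where $m=2^{n-1}$ and each $y_i$ is one of $x_2,\dots,x_n$.

**Lemma 6.** *Let $G$ be a finite group with hypercentre $\Gamma$, and let $g,g_1,\dots,g_m\in G$. Suppose that*
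$$g_1y_1g_2\cdots y_{m-1}g_m=gy_1g\cdots y_{m-1}g$$
*for all values of $x_2,\dots,x_n$ in $G$. Then $g_i\in g\Gamma$ for all $i$.*

*Proof.* Passing to $G/\Gamma$, we may assume that $G$ has trivial centre. We use induction on $n$, the case $n=1$ being clear.

For $n>1$, the equation has the form $Ax_nB=Cx_nC$, where $A,B,C$ depend only on $x_2,\dots,x_{n-1}$. Fix these variables. Then $C^{-1}Ax_n=x_nCB^{-1}$ for all $x_n$, so $C^{-1}A=CB^{-1}$ is central. Hence $A=C=B$. Apply the induction hypothesis to the equations $A=C$ and $B=C$. ∎

Let $M$ be a finite monoid, with or without involution. Call a possibly empty word $t$ in $x,x^*$ *admissible* if $a\preceq t(a)$ for all $a\in M$. Without an involution, only plain words are considered.

The word $x$ is admissible. By Lemma 5, if $s$ and $t$ are admissible, then replacing an occurrence of $x$ in $t$ by $s$, or an occurrence of $x^*$ by $s^*$, gives an admissible word.

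**Lemma 7.** *If $M$ satisfies a nontrivial identity $Z_n\approx W$, then some word $t\ne x$ is admissible.*

*Proof.* Allow empty words in identities, and let $Z_0$ be the empty word. Choose $n\ge0$ minimal such that $M$ satisfies a nontrivial identity $Z_n\approx W$.

If $n=0$, substitute $x$ for every variable of $W$ and take $t=xW$.

Let $n\ge1$. Substitute $1$ for $x_1$. By minimality, deleting all occurrences of $x_1$ and $x_1^*$ from $W$ leaves exactly $Z_{n-1}(x_2,\dots,x_n)$. Thus
$$W=t_1(x_1)\,y_1\,t_2(x_1)\cdots y_{m-1}\,t_m(x_1),$$
and some $t_i$ differs from $x$. We show that every $t_i$ is admissible.

Suppose that $g=euave\in\Gamma_e$, and put $g_i=eu\,t_i(a)\,ve$. Substitute $a$ for $x_1$ and $vs_ju$ for $x_j$ when $j\ge2$, where the $s_j\in H_e$ are arbitrary. Multiply on the left by $eu$ and on the right by $ve$.

This gives the equation of Lemma 6, evaluated at $x_j=s_j$. Its right side lies in $H_e$, so each $g_i$ lies in $eMe\cap J_e=H_e$. Lemma 6 now gives $g_i\in g\Gamma_e=\Gamma_e$. ∎

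**Lemma 8.** *Let $M$ be a finite untwisted involution monoid. If some word $t\ne x$ is admissible, then $a\preceq\hat a$ for all $a\in M$.*

*Proof.* Suppose first that $t=(xx^*)^kx$ with $k\ge1$. Repeatedly replacing the last letter by $t$ shows that $(xx^*)^{\omega k}x$ is admissible, and we are done.

In every other case, there is an admissible word containing $xx$ or $x^*x^*$ as a factor. Indeed, if $t$ itself has no such factor, then one of the following holds.

*(i) $t$ is empty.* If $g=euave\in\Gamma_e$, then $g^2=eua(veu)ave\in\Gamma_e$. Since $veu\preceq1$, we get $eua^2ve\in\Gamma_e$. So $x^2$ is admissible.

*(ii) $t=x^*$.* Let $\equiv$ be the congruence $\preceq\cap\succeq$. Then $c\equiv c^*$ for all $c$, so $M/{\equiv}$ is commutative. If $g=euave\in\Gamma_e$, then $g^\omega\equiv g^\omega a^\omega$, and hence
$$g=g^{\omega+1}\equiv ga^\omega\equiv eua^{\omega+1}ve.$$
The last element therefore lies in $\Gamma_e$. So $x^{\omega+1}$ is admissible.

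*(iii) $t$ begins with $x^*x$ or ends with $xx^*$.* Replacing this occurrence of $x$ by $t$ creates a factor $x^*x^*$.

We may therefore assume that $t$ contains $xx$ or $x^*x^*$.

*Step 1: every regular $\mathcal J$-class is a subsemigroup.* Let $r=rr'r$ and $e=rr'$. From $err'e=e$ and $r\preceq t(r)$ we get $e\,t(r)\,r'e\in H_e$. Hence $r\le_{\mathcal J}r^2$ or $r\le_{\mathcal J}(r^*)^2$. In the second case, $r\mathrel{\mathcal J}r^*\le_{\mathcal J}r^2$. So $r^2\mathrel{\mathcal J}r$ for every regular $r$, and the Miller–Clifford lemma applies.

*Step 2: for each $a$ there is a regular $b$ with $a\preceq b$.* The sequence
$$a\preceq t(a)\preceq t(t(a))\preceq\cdots$$
has a term $b$ that recurs infinitely often. Since $t$ has length at least 2, the element $b$ is a product of arbitrarily many factors from $\{b,b^*\}$.

In a sufficiently long such product, two prefixes have the same value. So $b=pqs$ with $p=pq$, where $q$ is a nonempty product of factors from $\{b,b^*\}$. Then $b=pq^\omega s\le_{\mathcal J}q^\omega$. Also $q^\omega\le_{\mathcal J}b$ or $q^\omega\le_{\mathcal J}b^*$. Since $q^\omega\mathrel{\mathcal J}(q^\omega)^*$, either alternative gives $q^\omega\le_{\mathcal J}b$. Thus $b$ is regular.

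*Step 3.* Take $a$ and $b$ as in Step 2. By Lemmas 5 and 3(a), $\hat a\preceq\hat b=b$.

Suppose that $euave\in\Gamma_e$. Then $eua$ and $ve$ lie in $J_e$, and so does $eu\hat a$ by Lemma 3(b). By Step 1, $h=eu\hat ave$ lies in $H_e$.

From $e(h^{-1}u)\hat ave=e$ and $\hat a\preceq b$ we obtain $h^{-1}\,eubve\in\Gamma_e$. From $a\preceq b$ we obtain $eubve\in\Gamma_e$. Hence $h\in\Gamma_e$, as required. ∎

## 4. From the inequality to a standard identity

The next lemma holds with or without an involution.

**Lemma 9.** *Let $P$ be a nonempty word such that $Z_k\preceq P$ under every evaluation in $S$. Then $S$ satisfies an identity $Z_n\approx W$, where $W$ is obtained from $Z_n$ by replacing one or more occurrences of $Z_k$ by $P$.*

*Proof.* Choose $r$ with $m=2^r\ge\omega+2$, and put $A_i=Z_{k+ir}$. Then
$$A_{i+1}=A_iy_1A_iy_2\cdots y_{m-1}A_i\tag{2}$$
for certain letters $y_j$ depending on $i$. Put $B_0=P$. Obtain $B_{i+1}$ from (2) by replacing the copies of $A_i$ numbered $2,\dots,\omega+1$ by $B_i$. The first and last copies are unchanged. We claim that $S$ satisfies $A_{N^2}\approx B_{N^2}$.

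Fix an evaluation, and use the same symbols for words and their values. By induction, $A_i\preceq B_i$ for all $i$. If $A_i=B_i$, then $A_{i+1}=B_{i+1}$. So it suffices to find $i\le N^2$ with $A_i=B_i$.

Two consecutive terms of the descending chain $A_0,A_N,A_{2N},\dots,A_{N^2}$ are $\mathcal J$-related. Hence for some $l\le N^2-N$, the elements $A_l,\dots,A_{l+N}$ are regular and $\mathcal H$-related, by Lemma 1.

Choose an idempotent $e\mathrel{\mathcal R}A_l$. Let $\{e\}=\zeta_0\le\zeta_1\le\cdots$ be the upper central series of $H_e$, so that $\zeta_{N-1}=\Gamma_e$. We prove by induction that
$$B_{l+j}\in\zeta_{N-j}\,A_{l+j}\qquad(1\le j\le N).\tag{3}$$
The case $j=N$ is the desired equality.

For $j=1$, write $A=A_{l+1}$ and $B=B_{l+1}$. Choose $c$ with $Ac=e$ and $ce=c$. The word $B$ begins and ends with $A_l$, so $eB=B$ and $B=sA$ for some $s\in S^1$. Since $A\preceq B$, the element $\gamma=Bc=eBce$ lies in $\Gamma_e$. Moreover, $\gamma A=sAcA=sA=B$.

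Now let $j<N$ and $i=l+j$, and suppose that $B_i=\gamma A_i$ with $\gamma\in\zeta_{N-j}$. In (2), each $A_iy_qA_i$ is $\mathcal J$-related to $A_i$. Thus $g_q=A_iy_qe\in H_e$ by Lemma 1, and
$$A_{i+1}=g_1g_2\cdots g_{m-1}A_i,$$
$$B_{i+1}=g_1(\gamma g_2)\cdots(\gamma g_{\omega+1})\,g_{\omega+2}\cdots g_{m-1}A_i.$$
The element $\gamma$ is central modulo $\zeta_{N-j-1}$, and $\gamma^\omega=e$. So the two coefficients of $A_i$ agree modulo $\zeta_{N-j-1}$. This proves (3) for $j+1$. ∎

Our one-variable inequality is available only in the monoids $fSf$. To use it, we need a single word whose value always lies in such a monoid.

**Proposition 10.** *Let $S$ be untwisted, and suppose that $a\preceq\hat a$ whenever $f$ is a projection and $a\in fSf$. Then, for some $n$ and some words $U,V$, it satisfies*
$$Z_n\approx U\,\pi(x_1)\,V.\tag{4}$$

*Proof.* Put $Q=Z_{2N}Z_N^*$. Fix an evaluation, and let $b=z_{2N}z_N^*$ be the value of $Q$.

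By Lemma 2, $z_j$ is regular for some $j\le N$. The projection $f=\pi(z_j)$ satisfies $fz_j=z_j$. Since $Z_j$ is a prefix of $Z_N$ and of $Z_{2N}$, we have $fz_{2N}=z_{2N}$ and $z_N^*f=z_N^*$. Hence $b\in fSf$.

Again by Lemma 2, $z_i$ is regular for some $i$ with $N\le i<2N$. Since $Z_N$ is a suffix of $Z_i$, Lemma 3(b) gives $z_iz_N^*\mathrel{\mathcal R}z_i$. Since $Z_i$ is a suffix of $Z_{2N}$, it follows that $b\mathrel{\mathcal R}z_{2N}$. Write $z_{2N}=bs$ with $s\in S^1$. Then
$$z_{2N}=bs\preceq\pi(b)bs=\pi(b)z_{2N}.$$

Thus $Z_{2N}\preceq\pi(Q)Z_{2N}$ under every evaluation. Lemma 9 gives an identity $Z_n\approx W$ in which $\pi(Q)$ is a factor of $W$. Finally, $Q$ begins with $x_1$, so by Lemma 3(c) we may replace $\pi(Q)$ by $(\pi(Q)\pi(x_1)\pi(Q))^\omega$. ∎

## 5. Local finiteness

The following device is standard; compare [2, 9].

**Lemma 11.** *There is a finite set $\Sigma$ of plain identities of $S$ such that every group satisfying $\Sigma$ is locally finite.*

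*Proof.* Let $G$ be the direct product of the maximal subgroups of $S$. By the Oates–Powell theorem [10], the locally finite group variety generated by $G$ is defined by finitely many laws $v_i(x_1,\dots,x_q)=1$. Including $x_1^\omega=1$ among them, we may take all the $v_i$ to be nonempty positive words.

Let $F$ be the free semigroup on $x_1,\dots,x_q$ in the variety generated by the reduct of $S$. It is finite and embeds in a direct power of $S$. Let the word $E$ represent an idempotent in the minimal ideal of $F$. Then $EFE$ is a group, and its image in each coordinate is a subgroup of $S$. So it satisfies the laws $v_i=1$. Hence $S$ satisfies
$$E^2\approx E,\qquad v_i(Ex_1E,\dots,Ex_qE)\approx E.$$
In a group satisfying these identities, $E$ is identically $1$, and so all the laws $v_i=1$ hold. ∎

**Proposition 12.** *The variety of involution semigroups defined by $x^\omega\approx x^{2\omega}$, the identities (1) and (4), and $\Sigma$ is locally finite.*

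*Proof.* Suppose that $T$ is an infinite finitely generated member of this variety. As a semigroup, $T$ is generated by a finite set $X$. Green's relations, the involution and $\pi$, when applied to words over $X$, refer to their values in $T$.

Call a word over $X$ *geodesic* if no shorter word has the same value. There are infinitely many geodesic words, and their factors are geodesic. By König's lemma and the existence of minimal subshifts, there is a uniformly recurrent infinite word $\xi$ whose finite factors are all geodesic (see [7]).

Let $\mathcal F$ be the set of nonempty finite factors of $\xi$. Uniform recurrence means that each member of $\mathcal F$ occurs in every sufficiently long member of $\mathcal F$.

*Step 1. For $w\in\mathcal F$ and $k\ge1$, every sufficiently long word in $\mathcal F$ that ends with $w$ has the form $y\,Z_k(w,w_2,\dots,w_k)$, with $y$ and all $w_i$ nonempty. The dual statement holds for words that begin with $w$.*

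This is clear for $k=1$. Suppose that length $\ell$ suffices for $k$. Choose $K$ such that each member of $\mathcal F$ of length $K$ contains all members of length at most $\ell$.

Take a word in $\mathcal F$ of length at least $\ell+K+1$ that ends with $w$. Its last $\ell$ letters have a proper suffix $z=Z_k(w,w_2,\dots,w_k)$, and the preceding $K$ letters contain another occurrence of $z$. This gives the statement for $k+1$. The dual is proved in the same way.

*Step 2. There is $\ell$ such that $\pi(w)\le_{\mathcal J}\pi(w')$ whenever $w'\in\mathcal F$ and $w$ is a factor of $w'$ of length at least $\ell$.*

Choose $\ell$ large enough for both versions of Step 1, applied with $k=N+1$ to each letter of $\xi$. It suffices to treat $w'=wc$ and $w'=cw$, where $c$ is a letter.

In the first case,
$$w'=yZ_{N+1}(c,w_2,\dots),\qquad w=yZ'_{N+1}(c,w_2,\dots),$$
and the claim follows from (1).

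In the second case, $w'=Z_{N+1}(c,w_2,\dots)y$. Zimin words are palindromes, so in $T$ we have
$$(w')^*=y^*Z_{N+1}(c^*,w_2^*,\dots),\qquad w^*=y^*Z'_{N+1}(c^*,w_2^*,\dots).$$
Thus (1) gives $\pi(w^*)\le_{\mathcal J}\pi((w')^*)$. For every $s\in T$, the product $\pi(s)=(ss^*)^{2\omega}$ has $\pi(s^*)$ as a factor, and symmetrically. So $\pi(s)\mathrel{\mathcal J}\pi(s^*)$, and the claim follows.

*Step 3. Some $z\in\mathcal F$ satisfies $z\le_{\mathcal J}v$ for all $v\in\mathcal F$.*

Fix $w\in\mathcal F$ of length at least $\ell$. By Step 1, $\mathcal F$ contains a word $z=Z_n(w,w_2,\dots,w_n)$, with $n$ as in (4). Given $v\in\mathcal F$, choose $w'\in\mathcal F$ containing both $w$ and $v$. By (4) and Step 2,
$$z\le_{\mathcal J}\pi(w)\le_{\mathcal J}\pi(w')\le_{\mathcal J}w'\le_{\mathcal J}v.$$

*Step 4.* By uniform recurrence, a tail of $\xi$ has the form $zy_1zy_2z\cdots$, where the $y_i$ are nonempty and of bounded length. By Step 3, $zy_iz\mathrel{\mathcal J}z$ for every $i$. Lemma 1 gives an idempotent $e\mathrel{\mathcal R}z$ with $g_i=zy_ie\in H_e$ for every $i$.

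There are only finitely many distinct $g_i$. The group $H_e$ satisfies $\Sigma$, so they generate a finite group. Hence the products
$$zy_1z\cdots y_jz=g_1\cdots g_jz\qquad(j\ge1)$$
take only finitely many values. But the words on the left are geodesics of different lengths, so their values are distinct. This is a contradiction. ∎

## 6. Proofs of Theorems A and B

### The untwisted case

For untwisted $S$, consider the following conditions.

(a) $S$ is not INFB.

(b) $S$ satisfies a nontrivial identity $Z_n\approx W$.

(c) $a\preceq\hat a$ for every projection $f$ and every $a\in fSf$.

(d) $S$ satisfies an identity of the form (4).

The implication (a)⇒(b) is (F2).

Assume (b). For a projection $f$, the monoid $fSf$ is an involution subsemigroup of $S$. It is untwisted and satisfies the same identity. Lemmas 7, 8 and 5 give (c).

The implication (c)⇒(d) is Proposition 10.

If (d) holds, then by Lemmas 4 and 11, $S$ lies in the finitely based locally finite variety of Proposition 12. This gives (a).

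The four conditions are therefore equivalent. This proves Theorem B(1) and the untwisted case of Theorem A.

### The twisted case

Suppose that $S$ is twisted and satisfies $Z_n\approx W$. Evaluating every variable at $e\in S\ell_3$ shows that $W$ is plain. So the twisted case of Theorem A follows from (F1) and (F3), as in [1].

For Theorem B(2), it remains to show that a nontrivial plain identity $Z_n\approx W$ holds if and only if $a\preceq a^{\omega+1}$ for all idempotents $f$ and all $a\in fSf$.

Given such an identity, Lemma 7 shows that some $x^k$ with $k\ne1$ is admissible in $fSf$. If $k=0$, then $x^2$ is admissible by argument (i) in Lemma 8, which does not use the involution. So we may assume $k\ge2$. Iteration shows that $x^{1+\omega(k-1)}$ is admissible. By Lemma 5, $a\preceq a^{\omega+1}$ in $S$.

Conversely, assume these inequalities and fix an evaluation. By Lemma 2, there is an idempotent $f$ with $fz_N=z_N$. Let $s$ be the value of $x_{N+1}$, and put $b=z_Nsf\in fSf$. Then
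$$z_{N+1}=bz_N\preceq b^{\omega+1}z_N=(z_Ns)^{\omega+1}z_N.$$
Lemma 9, applied to $Z_{N+1}$ and $P=(Z_Nx_{N+1})^{\omega+1}Z_N$, gives a nontrivial plain identity $Z_n\approx W$.

### The algorithm

Idempotent powers, maximal subgroups and their upper central series can all be computed from the tables in polynomial time. Twistedness is tested by (F4). Each criterion in Theorem B then requires checking $O(N^5)$ tuples $(f,a,e,u,v)$. ∎

## 7. Proof of Theorem C

### An example of order 21

On $I=\{1,2,3,4\}$, write $j\sim k$ if $|j-k|\le1$. Start with the adjacency semigroup [6] of this graph, namely $(I\times I)\cup\{0\}$ with zero $0$ and
$$(i,j)(k,l)=\begin{cases}(i,l)&\text{if }j\sim k,\\0&\text{otherwise,}\end{cases}\qquad (i,j)^*=(j,i).$$

Define $\alpha:I\to I$ by
$$\alpha(1)=4,\quad\alpha(2)=3,\quad\alpha(3)=\alpha(4)=1.$$
Then $\alpha^4=\alpha^2$. The relation $\alpha(j)\sim k$ has the symmetric matrix
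$$\begin{pmatrix}0&0&1&1\\0&1&1&1\\1&1&0&0\\1&1&0&0\end{pmatrix},$$
so
$$\alpha(j)\sim k\iff j\sim\alpha(k).\tag{5}$$

Adjoin the cyclic monoid $\{1,a,a^2,a^3\}$ with $a^4=a^2$, and let the involution fix its elements. Keep $0$ as a zero, and put
$$a^k(i,j)=(\alpha^k(i),j),\qquad(i,j)a^k=(i,\alpha^k(j)).$$
Associativity for products $(i,j)\,a^k\,(i',j')$ follows from (5), and the other cases are immediate. We obtain an involution monoid of order $16+1+4=21$.

The idempotents $0$, $1$ and $a^2$ are projections. Every other idempotent has the form $e=(i,j)$ and satisfies $ee^*e=e$. So the monoid is untwisted by (F4).

Here $\hat a=a^3$. For $e=(2,2)$,
$$eae=(2,3)(2,2)=e,\qquad e\hat ae=(2,4)(2,2)=0.$$
Hence $a\not\preceq\hat a$, and the monoid is INFB by Theorem B.

### The lower bound

Let $S$ be untwisted and INFB. By Theorem B and Lemma 5, some untwisted involution monoid $M=fSf$ has elements $a,u,v$ and an idempotent $e$ with
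$$u=eu,\qquad v=ve,\qquad uav\in\Gamma_e,\qquad u\hat av\notin\Gamma_e.$$
We show that $|M|\ge21$. All Green's relations below are taken in $M$.

Let $J=J_e$. By Lemma 3(a), $J^*=J$. So $J$ has the same number $d$ of $\mathcal L$-classes and $\mathcal R$-classes, and $|J|=d^2|H_e|$. Put
$$\varepsilon=\pi(a^*),\qquad p=ua,\qquad q=v^*.$$
The elements $p$, $q$ and $qa^*=(av)^*$ lie in $J$. By Lemma 3(b), so do $p\varepsilon=u\hat a$ and $q\varepsilon$.

Any element $\mathcal L$-related to an element of $M\varepsilon$ is fixed by right multiplication by $\varepsilon$. Since $p\varepsilon\ne p$, it follows that $d\ge2$.

If $p\varepsilon v\in J$, then $p\varepsilon v\in H_e\setminus\Gamma_e$. In that case $H_e$ is not nilpotent, so $|J|\ge4\cdot6=24$. We may therefore assume that $p\varepsilon v\notin J$.

For $s,t\in J$, write $s\sim t$ if $st^*\in J$. This relation is reflexive by Lemma 3(a), and it is symmetric. By the Miller–Clifford lemma, it depends only on the $\mathcal L$-classes of $s$ and $t$. Since $\varepsilon$ is a projection and $pv\in J$, we have
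$$p\varepsilon\sim p\sim q\sim q\varepsilon.$$
The other three pairs, $(p\varepsilon,q)$, $(p,q\varepsilon)$ and $(p\varepsilon,q\varepsilon)$, each give the product $p\varepsilon v$, so they are not related. The four elements thus have distinct neighbourhoods and lie in distinct $\mathcal L$-classes. Hence $d\ge4$ and $|J|\ge16$.

Next we find four elements outside $J$.

- The element $p\varepsilon v$ is strictly below $J$.
- The element $\varepsilon$ is strictly above $J$. Otherwise $p\varepsilon\mathrel{\mathcal L}\varepsilon$, and then $p\varepsilon v\mathrel{\mathcal L}\varepsilon v=(q\varepsilon)^*\in J$.
- Consequently $1$ is strictly above $J$. Also $1\ne\varepsilon$, because $p\varepsilon\ne p$.
- The element $a$ is not regular, because $\hat a\ne a$. So it is strictly above $J$ and differs from $1$ and $\varepsilon$.

Thus $|M|\ge20$. Suppose that equality holds. Then $d=4$, and $1,a,\varepsilon$ are the only elements strictly above $J$.

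The element $a^*$ is nonregular and strictly above $J$, so $a^*=a$. Every power of $a$ divides $\varepsilon=a^{2\omega}$, and hence lies in $\{1,a,\varepsilon\}$. As $a$ is not regular, $a^k=\varepsilon$ for all $k\ge2$.

Now $qa\in J$, and
$$p(qa)^*=ua^2v=p\varepsilon v\notin J.$$
Of the four $\mathcal L$-classes of $J$, only that of $q\varepsilon$ is not related to $p$ by $\sim$. Therefore $qa\mathrel{\mathcal L}q\varepsilon$, which gives $qa=qa\varepsilon=q\varepsilon$. Applying the involution yields $av=\varepsilon v=\hat av$, a contradiction. Hence $|S|\ge|M|\ge21$. ∎

## 8. Block-groups and power semigroups

A finite semigroup is a *block-group* if each $\mathcal R$-class and each $\mathcal L$-class contains at most one idempotent. Block-groups need not be regular, but the criterion of [1] does extend to them.

**Corollary 13.** *A finite block-group with involution is INFB if and only if it is twisted and its reduct is INFB.*

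*Proof.* By (F3), it suffices to show that an untwisted block-group is not INFB. Suppose that $euave\in\Gamma_e$. Put $p=eua$ and $p'=p\,\pi(a^*)=eu\hat a$.

By Lemma 3, the elements $p$, $p'$, $p^*$, $pp^*$ and $p'p^*=p'(p')^*$ all lie in $J_e$. So both $L_p\cap R_{p^*}$ and $L_{p'}\cap R_{p^*}$ contain idempotents. These idempotents coincide, whence $p\mathrel{\mathcal L}p'$ and $p=p\,\pi(a^*)=p'$. Thus $a\preceq\hat a$ for every $a$, and Theorem B applies. ∎

For a finite inverse semigroup $K$, let $\mathcal P(K)$ be the involution semigroup of its subsets, under elementwise multiplication and inversion. Dolinka, Gusev and Volkov [4, Section 4] showed that $\mathcal P(K)$ is INFB when $K$ is not a Clifford semigroup, that is, not a union of groups. We obtain the converse.

**Corollary 14.** *$\mathcal P(K)$ is INFB if and only if $K$ is not Clifford. In particular, the power involution semigroup of a finite group is never INFB.*

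*Proof.* Let $K$ be Clifford. A nonempty idempotent of $\mathcal P(K)$ is a subsemigroup of $K$. It is closed under inversion, because the inverse of each element of $K$ is a positive power of that element. So all idempotents of $\mathcal P(K)$ are projections, and $\mathcal P(K)$ is untwisted.

Two $\mathcal R$-related projections $e,f$ satisfy $e=e^*=(fe)^*=ef=f$, and dually. Hence $\mathcal P(K)$ is a block-group, as also shown in [4]. Apply Corollary 13. ∎
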